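\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\Hilb}{\mathcal H}
\newcommand{\Gott}{\mathfrak G}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\complex}{\mathbf C}
\newcommand{\ua}{\underline a}
\newcommand{\ux}{\mathbf x}
\newcommand{\uy}{\mathbf y}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demo}{\noindent {\sc Proof.}\;}
\renewcommand{\P}{\mathbf P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Hilbert covariants]{On Hilbert covariants and Euler's recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\parbox{16cm}{\small
{\sc Abstract:} There are two covariants which detect whether a binary
form is a perfect power: Hilbert's covariant $\Hilb_{r,d}$, and a
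Wronskian $\Gott_{r,d}$. Abdesselam and Chipalkatti proved that they
agree up to a scalar, and that for $r$ dividing $d$ their coefficients
cut out the variety of powers as a scheme. We give simpler proofs of
both theorems. The first comes down to a single row operation on the
Wronskian matrix, and the second to extracting a root of a power
series. The latter argument also applies to $n$-ary forms.}

\bigskip

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Consider a complex binary form
\[ F = \sum_{i=0}^d \binom{d}{i} \, a_i \, x_1^{d-i} \, x_2^i \]
of order $d$. It is a power of a linear form precisely when its Hessian
vanishes. In 1886, Hilbert~\cite{Hilbert} found a covariant
$\Hilb_{r,d}$ which does the same service for powers of forms of order
$r$; he obtained it by differentiating $F^{r/d}$ a total of $r+1$ times.
Abdesselam and Chipalkatti~\cite{AC} gave another solution
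$\Gott_{r,d}$, namely the Wronskian of the Jacobians of $F$ with the
monomials of order $r$. The definitions are recalled in
\S\ref{section.defs}; they do not require $r$ to divide $d$. The object
of this paper is to simplify the proofs of the two principal theorems
of~\cite{AC}. Here is the first.\footnote{For $d=1$, both constructions
give zero and there is nothing to prove. We assume $d \ge 2$ throughout.}

\begin{Theorem}[Abdesselam--Chipalkatti] \sl
For all $r \ge 1$ and $d \ge 2$,
\[ \Gott_{r,d} = \kappa_{r,d} \, \Hilb_{r,d}, \qquad \text{where} \quad
\kappa_{r,d} = \prod_{j=0}^r \frac{j! \, (r+d-2-j)!}{r \, (d-2)!}. \]
\label{Theorem.equal} \end{Theorem}

This is proved in \S\ref{section.row}--\S\ref{section.proof1}.

\subsection{}
Let $J = J_{r,d}$ be the ideal of $R = \complex[a_0, \dots, a_d]$
generated by the coefficients of $\Hilb_{r,d}$. When $d = r \, \mu$,
write $X \subseteq \P^d$ for the variety of $\mu$-th powers of order $r$
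forms, and $I_X$ for its homogeneous ideal.

\begin{Theorem}[Abdesselam--Chipalkatti] \sl
If $d = r \, \mu$, then $I_X$ is the saturation of $J$.
\label{Theorem.sat} \end{Theorem}

This is proved in \S\ref{section.sat}. The case $r=1$ goes back to Aluffi
and Faber~\cite{AF}.

\subsection{}
The only earlier proof of Theorem~\ref{Theorem.equal} known to us is the
original one. It evaluates the leading coefficient of $\Gott_{r,d}$
through a chain of determinants, using in turn a change of variables, an
integrating factor, a matrix factorisation coming from the Leibniz rule,
and Cramer's rule for the reciprocal of a power series
(see~\cite[\S 4.4--\S 4.6]{AC}). A separate calculation in
$\mathfrak{sl}_2$ shows that $\Hilb_{r,d}$ is a covariant.

All of these steps can be omitted. The Jacobian of $F^{r/d}$ with $F$ is
zero; hence, if the rows of the Wronskian matrix are combined using the
Taylor coefficients of $F(1,z)^{r/d}$, only one entry survives. Its
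cofactor is triangular, and one reads off Hilbert's formula together with
the scalar. The covariance of $\Hilb_{r,d}$ is then a consequence.

The proof of Theorem~\ref{Theorem.sat} in~\cite[\S 5.4]{AC} is already
fairly short, but it rests on a prior determination of the zero locus of
$J$, a lemma on the monomials occurring in $\Hilb_{r,d}$, and a dimension
count. We need none of the three, since Hilbert's formula supplies a
$\mu$-th root of the generic form modulo $J$. In \S\ref{section.compl},
which is not needed for either theorem, we use the same formulae to
settle two questions left open in~\cite{AC}.

\subsection{}
No result of~\cite{AC} is assumed below, but several ideas are borrowed.
The use of translations to interpret Hilbert's formula follows
\cite[\S 4.2]{AC}, and the reduction to the chart $a_0 \neq 0$ follows
\cite[\S 5.4]{AC}. Formula~(\ref{H.affine}) is an affine version of one
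stated in~\cite[\S 4.7]{AC}. Over the field $\complex$,
Lemma~\ref{lemma.root} is Hilbert's criterion.

The equation $f \, u' = \rho \, f' \, u$ for $u = f^\rho$ gives a
well-known recurrence for the coefficients of $u$, associated with Euler
and J.~C.~P.~Miller (see~\cite{Gould} and~\cite[\S 4.7]{Knuth}). Writing
the solution of a recurrence as a nearly triangular determinant is also
classical. Our observation is that the matrix defining $\Gott_{r,d}$,
evaluated at a point and with its columns rescaled, already \emph{is} the
matrix of this recurrence.

A recent account of Hilbert's paper may be found in
\cite[\S 5]{Ottaviani}. Raicu, Sam, Weyman and Yang~\cite{RSWY} have
shown by cohomological methods that $I_X$ is generated by the maximal
minors of the Jacobian map, as conjectured in~\cite{AC}. The ideal $J$ is
in general smaller, and we make no use of their theorem.

\section{Preliminaries}

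Let $\F$ denote the generic $d$-ic, whose coefficients
$\ua = (a_0, \dots, a_d)$ are indeterminates. We write
\[ f(z) = \F(1,z), \qquad \rho = \frac{r}{d}, \qquad N = (r+1)(d-2). \]

\subsection{Covariants}
For $g \in SL_2$, let $A^g$ be the result of the substitution $g$ on the
variables $\ux = (x_1,x_2)$ of a form $A$. A bihomogeneous polynomial
$\Phi$ in $\ua$ and $\ux$ is a covariant if $\Phi(F^g) = \Phi(F)^g$ for
all $F$ and $g$. Its coefficients then generate an $SL_2$-stable ideal of
$R$. Its order is its degree in $\ux$, and its source is
$\varphi_0 = \Phi(1,0) \in R$.

\subsection{Translations}
The form $\F(x_1, x_2 + z \, x_1)$ has coefficients
$a_i(z) = \frac{(d-i)!}{d!} \, f^{(i)}(z)$. Thus $a_0(z) = f(z)$, and
$a_i'(z) = (d-i) \, a_{i+1}(z)$. In terms of Cayley's operator
\[ E = \sum_{i=0}^{d-1} (d-i) \, a_{i+1} \,
\frac{\partial}{\partial a_i}, \]
the chain rule gives
\begin{equation}
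\frac{d^k}{dz^k} \, \phi(\ua(z)) = (E^k \phi)(\ua(z))
\label{chain} \end{equation}
for any analytic function $\phi$. In particular, a covariant of order $N$
is recovered from its source by the classical formula
\begin{equation}
\Phi(1,z) = \varphi_0(\ua(z)) =
\sum_{k=0}^N \frac{E^k \varphi_0}{k!} \, z^k.
\label{from.source} \end{equation}
The first equality is covariance under the translation, and the second is
Taylor's formula.

\subsection{Powers of a series}
Define $u \in R[a_0^{-1}][[z]]$ by the binomial expansion
\[ u = (f/a_0)^\rho = 1 + u_1 \, z + u_2 \, z^2 + \cdots, \]
and consider the $R[a_0^{-1}]$-linear operator
\[ L(v) = \rho \, f' \, v - f \, v' \]
on power series. Since $u'/u = \rho \, f'/f$ and $f(0) = a_0$, we have
\begin{equation}
L(u) = 0, \qquad \text{and} \qquad
L(c \, z^i + \cdots) = - i \, a_0 \, c \, z^{i-1} + \cdots
\quad \text{for $i \ge 1$},
\label{L.facts} \end{equation}
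where the dots stand for higher powers of $z$.

\section{The two covariants}

\subsection{} \label{section.defs}
Hilbert's construction starts from
\[ h_0 = a_0^{r+1-\rho} \, E^{r+1}(a_0^\rho), \]
which lies in $R$ because each application of $E$ lowers the exponent of
$a_0$ by at most one. By definition,
\begin{equation}
\Hilb_{r,d} = \sum_{k=0}^N \frac{E^k h_0}{k!} \, x_1^{N-k} \, x_2^k.
\label{H.def} \end{equation}
Applying~(\ref{chain}) to a local branch of $a_0^\rho$, we get the
following identity in $R[a_0^{-1}][[z]]$, and its constant term:
\begin{equation}
h_0(\ua(z)) = \frac{f^{r+1}}{u} \, \frac{d^{r+1} u}{dz^{r+1}},
\qquad \quad h_0 = (r+1)! \, a_0^{r+1} \, u_{r+1}.
\label{h0.u} \end{equation}

For the other construction, the Jacobian of an order $r$ form $A$ with
$\F$ is normalised as
\[ (A,\F)_1 = \frac{1}{rd} \,
(A_{x_1} \, \F_{x_2} - A_{x_2} \, \F_{x_1}). \]
Put $C_i = (x_1^{r-i} \, x_2^i, \F)_1$. Then $\Gott_{r,d}$ is the
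determinant of the matrix
\begin{equation}
(i,j) \lra \frac{\partial^r C_i}{\partial x_1^{r-j} \, \partial x_2^j},
\qquad (0 \le i,j \le r).
\label{G.def} \end{equation}
It is a covariant of order $N$. Indeed, a substitution from $SL_2$
respects Jacobians, and it acts with determinant $1$ both on the forms of
order $r$ (which index the rows) and on the partial derivatives of order
$r$ (which index the columns).

\subsection{} \label{section.row}
Let $M$ be the matrix whose $(i,j)$ entry is the coefficient of $z^j$ in
$L(z^i)$, for $0 \le i,j \le r$. For instance, if $r=2, d=4$, and $f$ is
specialised to $1 + b_1 z + \dots + b_4 z^4$, then
\[ M = \left( \begin{array}{ccc}
b_1/2 & b_2 & 3 b_3/2 \\
-1 & -b_1/2 & 0 \\
0 & -2 & -3 b_1/2 \end{array} \right), \]
and the coefficients of $u = \sqrt{f}$ are
\[ u_1 = \frac{b_1}{2}, \qquad u_2 = \frac{b_2}{2} - \frac{b_1^2}{8},
\qquad u_3 = \frac{b_3}{2} - \frac{b_1 b_2}{4} + \frac{b_1^3}{16}. \]
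The rows, taken with multipliers $1, u_1, u_2$, add up to
$(0,0,3 \, u_3)$. Hence $\det M = 6 \, u_3$. The general case is no
harder.

\begin{Proposition} \sl We have $\det M = h_0$.
\label{prop.row} \end{Proposition}

\demo Add to row $0$ the combination of rows $1, \dots, r$ with
multipliers $u_1, \dots, u_r$. By~(\ref{L.facts}),
\[ L(1 + u_1 z + \dots + u_r z^r) = - L(u_{r+1} \, z^{r+1} + \cdots)
= (r+1) \, a_0 \, u_{r+1} \, z^r + \cdots, \]
so the new row is $(0, \dots, 0, (r+1) \, a_0 \, u_{r+1})$. Again
by~(\ref{L.facts}), deleting this row and the last column leaves a
triangular matrix with diagonal $-a_0, -2a_0, \dots, -r a_0$. Therefore
\[ \det M = (-1)^r \, (r+1) \, a_0 \, u_{r+1} \cdot r! \, (-a_0)^r
= (r+1)! \, a_0^{r+1} \, u_{r+1}, \]
which is $h_0$ by~(\ref{h0.u}). \qed

\subsection{Proof of Theorem~\ref{Theorem.equal}} \label{section.proof1}
If $A$ has order $r$ and $v(z) = A(1,z)$, then at $\ux = (1,z)$ we have
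$A_{x_1} = r \, v - z \, v'$ and $A_{x_2} = v'$, and similarly for $\F$.
Hence
\[ (A,\F)_1(1,z) = \frac{r \, v \, f' - d \, f \, v'}{rd}
= \frac{1}{r} \, L(v). \]
Thus the coefficient of $x_1^{r+d-2-j} \, x_2^j$ in $C_i$ is $M_{ij}/r$.
At $\ux = (1,0)$, only this monomial contributes to the $(i,j)$ entry
of~(\ref{G.def}), which becomes
\[ \frac{j! \, (r+d-2-j)!}{r \, (d-2)!} \; M_{ij}. \]
By Proposition~\ref{prop.row}, the source of $\Gott_{r,d}$ is
$\kappa_{r,d} \, h_0$. Now~(\ref{from.source}) for $\Phi = \Gott_{r,d}$,
compared with~(\ref{H.def}), gives
$\Gott_{r,d} = \kappa_{r,d} \, \Hilb_{r,d}$. \qed

\medskip

It follows that $\Hilb_{r,d}$ is a covariant, and so
by~(\ref{from.source}) and~(\ref{h0.u}),
\begin{equation}
\Hilb_{r,d}(1,z) = \frac{f^{r+1}}{u} \, \frac{d^{r+1} u}{dz^{r+1}}.
\label{H.affine} \end{equation}

\section{The saturation of $J$} \label{section.sat}

\subsection{}
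Assume $d = r \, \mu$, so that $\rho = 1/\mu$. The point is that
Hilbert's criterion remains valid when the coefficients of $F$ lie in a
ring which may have nilpotents.

\begin{Lemma} \sl
Let $F$ be a binary $d$-ic over a commutative $\complex$-algebra $B$,
with $a_0$ invertible. Then $\Hilb_{r,d}(F) = 0$, if and only if
$F = a_0 \, G^\mu$ for some order $r$ form $G$ over $B$ with $G(1,0)=1$.
\label{lemma.root} \end{Lemma}

\demo Specialise~(\ref{H.affine}) to $B[[z]]$, where $f$ and $u$ are
units. It shows that $\Hilb_{r,d}(F)=0$ exactly when $u$ is a polynomial
of degree at most $r$. But $u$ is the unique $\mu$-th root of $f/a_0$
with constant term $1$. \qed

\subsection{Proof of Theorem~\ref{Theorem.sat}} \label{section.proof2}
By the lemma with $B = \complex$, the ideal $J$ vanishes on the dense
subset of $X$ where $a_0 \neq 0$. Hence $J \subseteq I_X$.

Now take $B = (R/J)[a_0^{-1}]$. Over this ring, the lemma gives
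$\F = a_0 \, G^\mu$. If $P \in I_X$ is homogeneous, then $P(G^\mu)=0$ is
a polynomial identity in the coefficients of $G$, and hence
\[ P = P(\F) = a_0^{\deg P} \, P(G^\mu) = 0 \quad \text{in $B$}. \]
Since $I_X$ is finitely generated, this says that $a_0$ lies in the
radical of $(J : I_X)$. This radical is $SL_2$-stable, and the translates
of $a_0$ span the linear forms in $R$. Consequently
$(a_0, \dots, a_d)^m \, I_X \subseteq J \subseteq I_X$ for some $m$. As
$I_X$ is saturated, it is the saturation of $J$. \qed

\section{Two complements} \label{section.compl}

\subsection{Forms in $n$ variables}
Let $\Gamma$ be the generic $n$-ary form of order $d = r \, \mu$, and
$\cA$ the polynomial ring in its coefficients. For vectors $p,q$ of $n$
indeterminates each, evaluate $\Gott_{r,d}$ on
$\Gamma(\lambda_1 \, p + \lambda_2 \, q)$, seen as a binary form in the
$\lambda$. The outcome is the Clebsch transfer of $\Gott_{r,d}$. Its
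coefficients as a polynomial in $p,q,\lambda$ generate an $SL_n$-stable
ideal $\widetilde J \subseteq \cA$. Whether Theorem~\ref{Theorem.sat} has
an analogue in this setting is left open in~\cite[\S 6.6]{AC}.

\begin{Proposition} \sl
The saturation of $\widetilde J$ is the ideal of the variety $Z$ of
$\mu$-th powers of $n$-ary forms of order $r$.
\end{Proposition}

\demo A $\mu$-th power restricts to a $\mu$-th power on each line, so
$\widetilde J \subseteq I_Z$. Let $a$ be the coefficient of $x_1^d$ in
$\Gamma$, and $\uy = (y_2, \dots, y_n)$. Over
$B = (\cA/\widetilde J)[a^{-1}]$, expand
\[ (\Gamma(1,\uy)/a)^{1/\mu} = \sum_{k \ge 0} U_k(\uy), \]
with $U_k$ homogeneous of degree $k$. The choice $p = (1,0,\dots,0)$,
$q = (0,\uy)$ gives a binary form over $B[\uy]$ on which $\Hilb_{r,d}$
vanishes, and for which $u = \sum U_k \, z^k$. By~(\ref{H.affine}), we
have $U_k = 0$ for $k > r$. Thus $\Gamma = a \, G^\mu$ for an order $r$
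form $G$ over $B$. Since the $SL_n$-translates of $a$ span the linear
forms in $\cA$, the rest of \S\ref{section.proof2} applies without
change. \qed

\subsection{Inclusions between the ideals}
Let $r$ be arbitrary again. The inclusion $J_{m,d} \subseteq J_{1,d}$ is
proved for $m = 2,3,4$ in~\cite[\S 5.6]{AC}, where it is suspected to
hold for all $m$. Somewhat more is true.

\begin{Proposition} \sl
For all $m, r \ge 1$, we have $J_{mr,d} \subseteq J_{r,d}$.
\end{Proposition}

\demo The elements $\theta_k = a_0^{k-\rho} \, E^k(a_0^\rho)$ of $R$
satisfy
\[ \theta_{k+1} = a_0 \, E \, \theta_k + (r - k \, d) \, a_1 \, \theta_k.
\]
The ideal $J_{r,d}$ is $SL_2$-stable and hence $E$-stable, and it
contains $\theta_{r+1} = h_0$. So it contains $\theta_k$ for all $k > r$.
By the Leibniz rule, the source of $\Hilb_{mr,d}$ is
\[ a_0^{mr+1-m\rho} \, E^{mr+1} \big( (a_0^\rho)^m \big) =
\sum_{k_1 + \dots + k_m = mr+1} \frac{(mr+1)!}{k_1! \cdots k_m!} \;
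\theta_{k_1} \cdots \theta_{k_m}. \]
In every term some $k_i$ exceeds $r$. Therefore the source lies in
$J_{r,d}$, and by~(\ref{H.def}) so do the remaining coefficients. \qed

\end{document}
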